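# Rotating sets: a short proof that MAJ and BAST are equidistributed on $1\underline{32}$-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fu proved that the major index and the Babson–Steingrímsson statistic BAST are equidistributed on permutations avoiding $1\underline{32}$, even when the descent bottoms and the inverse descent set are prescribed. We give a short proof without case analysis. A restricted growth function that is required to ascend at given positions is just a sequence of sets, and it is enough to rotate the last few sets by one step. The same viewpoint gives short proofs of their other equidistribution theorems, including those on ordered set and multiset partitions.

## 1. Introduction

The $q$-Stirling numbers of the second kind go back to Carlitz [3] and Gould [8]. With $[k]_q=1+q+\cdots+q^{k-1}$, they satisfy
$$S_q(n,k)=q^{k-1}S_q(n-1,k-1)+[k]_qS_q(n-1,k)\qquad(n,k\ge1),$$
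with $S_q(n,k)=\delta_{n,k}$ when $nk=0$. We also put $\widetilde S_q(n,k)=q^{-\binom k2}S_q(n,k)$.

Write $[n]=\{1,\dots,n\}$. A word of positive integers is a *restricted growth function* (RGF) if it starts with $1$ and no later letter exceeds the maximum of the preceding letters by more than one. Let $\mathcal{RG}(n)$ be the set of RGFs of length $n$, and $\mathcal{RG}(n,k)$ the subset with largest letter $k$. Milne [11] and Wachs and White [15] showed that
$$\sum_{w\in\mathcal{RG}(n,k)}q^{\mathrm{ls}(w)}=S_q(n,k),\qquad \sum_{w\in\mathcal{RG}(n,k)}q^{\mathrm{rs}(w)}=\widetilde S_q(n,k).\tag{1.1}$$
These statistics and the others below are defined in Sections 2 and 5.

Motivated by vincular patterns, Chen and Fu [4] introduced two variants, $\mathrm{vls}$ and $\mathrm{vrs}$. Our main purpose is a short proof of their central theorem.

**Theorem 1.1** ([4, Theorem 1.3]). *For $n\ge1$, the triples $(\mathrm L,\mathrm{Asc},\mathrm{ls})$ and $(\mathrm L,\mathrm{Asc},\mathrm{vls})$ are equidistributed on $\mathcal{RG}(n)$.*

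We also prove its companion, in the strong form where $\mathbf{rs}$ and $\mathbf{vrs}$ are vectors of coordinate statistics.

**Theorem 1.2** ([4, Theorems 1.4 and 5.1]). *For $n\ge1$, the triples $(\mathrm L,\mathrm{Asc},\mathbf{rs})$ and $(\mathrm L,\mathrm{Asc},\mathbf{vrs})$ are equidistributed on $\mathcal{RG}(n)$.*

Since $|\mathrm L(w)|$ is the largest letter of $w$, it follows that (1.1) remains true with $\mathrm{vls}$ and $\mathrm{vrs}$ in place of $\mathrm{ls}$ and $\mathrm{rs}$. This is [4, Theorem 1.2]. For permutations, the two theorems read as follows.

**Corollary 1.3** ([4, Corollaries 1.5–1.7]). *On $\mathcal S_n(1\underline{32})$, the triple $(\mathrm{Db},\mathrm{Id},\mathrm{MAJ})$ is equidistributed with $(\mathrm{Db},\mathrm{Id},\mathrm{BAST})$, and $(\mathrm{Db},\mathrm{Id},2\underline{13})$ with $(\mathrm{Db},\mathrm{Id},2\underline{31})$. On the permutations in this set with $k-1$ descents, $\mathrm{MAJ}$ and $\mathrm{BAST}$ have distribution $S_q(n,k)$, while $2\underline{13}$ and $2\underline{31}$ have distribution $\widetilde S_q(n,k)$.*

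The proof of Theorem 1.1 in [4], the only one we know, uses a map $\xi$ that deletes the rightmost $1$, lowers later letters and inserts a large letter. To preserve the ascent set, $\xi$ is defined in three cases according to the monotone runs around the deleted letter, and it is inverted by a five-step procedure. Theorem 1.2 is proved there by composing a three-case map $\varphi$ with a sweep algorithm that repairs the ascent set.

We keep the outlines of $\xi$ and $\varphi$, but apply them to sets instead of letters. By inclusion–exclusion, a map need only preserve a given set of ascents and may alter the others. Both maps then become rotations, and the case analysis and the repair step disappear. The sieve is classical [13, Example 2.2.4]; see [10] for a recent use with Mahonian statistics. Rhoades [12] also used cyclic shifts of letters, applied to all blocks of an ordered partition at once, in his study of minimaj.

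The method reaches the remaining theorems of [4] as well. They concern ordered set partitions, the function $\mathrm{Val}_{n,k}$ from the Delta Conjecture [9], and a symmetry between BAST and STAT.

**Theorem 1.4** ([4, Theorems 1.8 and 7.2]). *For $n\ge k\ge1$, the pairs $(\mathrm{Asc},\mathrm{bmajMIL})$ and $(\mathrm{Asc},\mathrm{bmajBAST})$ are equidistributed on $\mathcal{URG}(n,k)$. In particular, $\mathrm{bmajBAST}$ has distribution $[1]_q\cdots[k]_q\,S_q(n,k)$.*

**Theorem 1.5** ([4, Theorem 1.9]). *For $n>k\ge0$, and for $\mathrm{st}$ equal to any of $\mathrm{inv}+\binom{k+1}2$, $\mathrm{bmajMIL}$ and $\mathrm{bmajBAST}$,*
$$q^{\binom{k+1}2}\mathrm{Val}_{n,k}(x;q,0)=\sum_{\beta\models_0n}\ \sum_{\mu\in\mathcal{OP}_{\beta,k+1}}q^{\mathrm{st}(\mu)}x^\beta .$$

**Theorem 1.6** ([4, Theorem 6.1]). *Among the permutations in $\mathcal S_n$ with given first entry, last entry, $\mathrm{des}$ and $\mathrm{Id}$, the pairs $(\mathrm{STAT},\mathrm{BAST})$ and $(\mathrm{BAST},\mathrm{STAT})$ are equidistributed.*

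Section 2 gives the definitions and deduces Corollary 1.3 from Theorems 1.1 and 1.2. These two theorems are proved from the definitions in Sections 3 and 4. Section 5 treats Theorems 1.4–1.6, and Section 6 explains how to turn the sieve into a bijection. No result of [4] is assumed.

## 2. Preliminaries

We write $\chi(P)=1$ if $P$ is true and $\chi(P)=0$ otherwise.

### 2.1. Restricted growth functions

For a word $w=w_1\cdots w_n$, let
$$\mathrm{Asc}(w)=\{i:w_i<w_{i+1}\},\qquad \mathrm{MIL}(w)=\sum_i(w_i-1).$$
Let $\mathrm L(w)$ and $\mathrm R(w)$ be the sets of positions of the leftmost and the rightmost occurrences of its letters. Let $\mathrm{pro}(w)$ be the position of its rightmost $1$, if there is one.

Now let $w\in\mathcal{RG}(n,k)$. The numbers $\mathrm{ls}_i(w)$ and $\mathrm{rs}_i(w)$ count the distinct letters smaller than $w_i$ that occur to the left and to the right of position $i$, respectively. The variants are
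$$\mathrm{vls}_i=\mathrm{ls}_i-\varepsilon_i,\qquad \mathrm{vrs}_i=\mathrm{rs}_i+\varepsilon_i,\qquad \varepsilon_i=\chi(i\notin\mathrm R(w))-\chi(i<\mathrm{pro}(w)).$$
This is the definition in [4], with its three cases written as one formula. Dropping the index means summing over $i$, and boldface denotes the vector of all $n$ values.

We have $\mathrm{ls}_i(w)=w_i-1$, so $\mathrm{ls}=\mathrm{MIL}$ on RGFs. Summing the $\varepsilon_i$ gives
$$\mathrm{ls}(w)-\mathrm{vls}(w)=\mathrm{vrs}(w)-\mathrm{rs}(w)=n-k-\mathrm{pro}(w)+1.\tag{2.1}$$
The two terms of $\varepsilon_i$ record whether $w_i$ and $1$ occur to the right of position $i$. Hence
$$\mathrm{vrs}_i(w)=\#\{x:\ 1<x\le w_i,\ x\text{ occurs to the right of position }i\}.\tag{2.2}$$

### 2.2. Permutations

For a permutation $p\in\mathcal S_n$, let $\mathrm{Des}(p)=\{i:p_i>p_{i+1}\}$. Its size is $\mathrm{des}(p)$ and the sum of its elements is $\mathrm{MAJ}(p)$. Let $\mathrm{Id}(p)=\mathrm{Des}(p^{-1})$, and let $\mathrm{Db}(p)$ be the set of first entries of the maximal ascending runs of $p$.

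In a vincular pattern, the underlined entries must be adjacent. A pattern also denotes the number of its occurrences, and $\mathcal S_n(1\underline{32})$ is the set of permutations with no occurrence of $1\underline{32}$. Following [1, 4],
$$\begin{aligned}\mathrm{MAJ}&=\underline{21}+1\underline{32}+2\underline{31}+3\underline{21},\\ \mathrm{BAST}&=\underline{21}+1\underline{32}+2\underline{13}+3\underline{21},\end{aligned}$$
and $\mathrm{STAT}(p)$ is the value of $\mathrm{BAST}$ on the reverse complement of $p$. We need the known relation
$$\mathrm{MAJ}(p)-\mathrm{BAST}(p)=2\underline{31}(p)-2\underline{13}(p)=n-p_n-\mathrm{des}(p).\tag{2.3}$$
To see it, fix $s<n$. The number of times $p_{s+1},\dots,p_n$ crosses the level $p_s$ downwards, minus the number of times it crosses upwards, is $\chi(p_{s+1}>p_s)-\chi(p_n>p_s)$. Summing over $s$ gives $(n-1-\mathrm{des}(p))-(p_n-1)$.

For any word $w$ of length $n$, let $p=p(w)$ list the positions of $w$ in decreasing order of their letters, with the positions of equal letters in increasing order. Put $d_i=w_{p_i}-w_{p_{i+1}}$ for $i<n$, and $d_n=w_{p_n}-1$. Directly from this definition,
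$$\mathrm{Id}(p)=\mathrm{Asc}(w),\qquad \mathrm{MIL}(w)=\sum_{i=1}^n i\,d_i,\qquad p_n=\mathrm{pro}(w)\ \text{ if $w$ contains }1.\tag{2.4}$$

The following dictionary is due to Claesson [5] and Chen and Fu [4].

**Lemma 2.1.** *The map $w\mapsto p(w)$ is a bijection from $\mathcal{RG}(n)$ to $\mathcal S_n(1\underline{32})$. It takes $(\mathrm L,\mathrm{Asc},\mathrm{ls},\mathrm{vls},\mathrm{rs},\mathrm{vrs})$ to $(\mathrm{Db},\mathrm{Id},\mathrm{MAJ},\mathrm{BAST},2\underline{13},2\underline{31})$.*

*Proof.* A permutation avoids $1\underline{32}$ exactly when the first entries of its ascending runs decrease. So these permutations are the $p(w)$ with $w\in\mathcal{RG}(n)$, and the runs of $p(w)$ list the positions of the individual letters of $w$. This gives the bijection and $\mathrm{Db}=\mathrm L$. It also gives $d_i=\chi(i\in\mathrm{Des}(p))$, so $\mathrm{MAJ}=\mathrm{ls}$ by (2.4).

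Consider an occurrence of $2\underline{13}$ that starts with the entry $i$. Its adjacent pair lies in the run of some letter $x<w_i$. That run starts below $i$, so it supplies one such pair if $x$ occurs after position $i$, and none otherwise. Thus $2\underline{13}=\mathrm{rs}$. The last two identities follow by comparing (2.1) and (2.3). ∎

Corollary 1.3 therefore follows from Theorems 1.1 and 1.2 together with (1.1).

## 3. A short proof of Theorem 1.1

For a set $X$ of words of length $n$ and $S\subseteq[n-1]$, write
$$X_S=\{w\in X:S\subseteq\mathrm{Asc}(w)\}.$$
Divide $[n]$ into intervals, called *segments*, by joining $i$ to $i+1$ for each $i\in S$. A word in $X_S$ is strictly increasing on every segment, so it is determined by the *sets* of letters on its segments.

**Lemma 3.1** (Sieve). *Let $X$ and $Y$ be finite sets of words of length $n$, all having the same ascents outside a set $F\subseteq[n-1]$. Suppose that for every $S\subseteq F$, a statistic $f$ on $X_S$ has the same distribution as a statistic $g$ on $Y_S$. Then $(\mathrm{Asc},f)$ on $X$ has the same distribution as $(\mathrm{Asc},g)$ on $Y$.*

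*Proof.* The number of $w\in X$ with $\mathrm{Asc}(w)\cap F=T$ and $f(w)=c$ is
$$\sum_{T\subseteq S\subseteq F}(-1)^{|S\setminus T|}\,\#\{w\in X_S:f(w)=c\},$$
and likewise for $Y$ and $g$. ∎

To *rotate* a subset of $[b]$ is to replace each element $x>1$ by $x-1$, and $1$ by $b$.

**Lemma 3.2** (Rotation). *Fix positive integers $a_j,b_j$ for $0\le j\le r$, and consider sequences $(A_0,\dots,A_r)$ with $A_j\subseteq[b_j]$ and $|A_j|=a_j$. If some set contains $1$, let $A_h$ be the last one that does, and rotate each of $A_h,\dots,A_r$.*

*This is a bijection from the sequences with $1\in A_j$ for some $j$ to the sequences with $b_j\in A_j$ for some $j$. It adds $b_h-(a_h+\cdots+a_r)$ to the sum of all the elements.*

*Proof.* A subset of $[b]$ contains $1$ if and only if its rotation contains $b$. So the inverse map finds the last index $h$ with $b_h\in A_h$ and rotates $A_h,\dots,A_r$ backwards. Each rotated element changes by $-1$, except the single $1$, which changes by $b_h-1$. ∎

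*Proof of Theorem 1.1.* Fix $L\subseteq[n]$ with $1\in L$, and put $k=|L|$ and $m_i=|L\cap[i]|$. The RGFs with $\mathrm L(w)=L$ form the set
$$X=\{w:\ w_i=m_i\text{ for }i\in L,\quad w_i\in[m_i]\text{ for }i\notin L\}.$$
For these words, $i$ is always an ascent if $i+1\in L$, and never an ascent if $i\in L$ and $i+1\notin L$. So we may use Lemma 3.1 with $Y=X$ and
$$F=\{i\in[n-1]:i\notin L,\ i+1\notin L\}.$$

Fix $S\subseteq F$. Each element of $L$ is a segment by itself. Let $I_0=\{1\}$, and let $I_1,\dots,I_r$ be the segments disjoint from $L$, from left to right. On $I_j$ the number $m_i$ has a constant value $b_j$. The words of $X_S$ thus correspond to all sequences $(A_0,\dots,A_r)$ with $A_j\subseteq[b_j]$ and $|A_j|=a_j:=|I_j|$. Since $A_0=\{1\}=\{b_0\}$, Lemma 3.2 gives a bijection $w\mapsto v$ of $X_S$ onto itself.

The rightmost $1$ of $w$ is the first letter on $I_h$. The $n-\mathrm{pro}(w)+1$ positions from there on consist of $I_h,\dots,I_r$ and $k-b_h$ further elements of $L$. Therefore
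$$\mathrm{ls}(v)-\mathrm{ls}(w)=b_h-\bigl(n-\mathrm{pro}(w)+1-(k-b_h)\bigr)=-(n-k-\mathrm{pro}(w)+1).$$
By (2.1), $\mathrm{ls}(v)=\mathrm{vls}(w)$. Lemma 3.1 completes the proof. ∎

**Example 3.3.** Take $w=123113424$ and $S=\{5,8\}$. With the letters at the positions $L=\{1,2,3,7\}$ in bold, the map is
$$\mathbf{1\,2\,3}\ \{1\}\ \{1,3\}\ \mathbf 4\ \{2,4\}\ \longmapsto\ \mathbf{1\,2\,3}\ \{1\}\ \{2,3\}\ \mathbf 4\ \{1,3\}.$$
So $v=123123413$, and $\mathrm{vls}(w)=\mathrm{ls}(v)=11$. The word $v$ has a new ascent at position $4$, which the sieve allows.

## 4. A short proof of Theorem 1.2

Here we rotate within smaller intervals. Given $D\subseteq[b-1]$, cut $[b]$ between $c$ and $c+1$ for every $c\in D$, and call the pieces *cells*. Let $\rho_{b,D}$ send the smallest element of each cell to the largest element of that cell, and every other $x$ to $x-1$.

If $y=\rho_{b,D}(x)$, then either $y=x-1$, or $x-1\in D\cup\{0\}$ and $y\in D\cup\{b\}$. Hence for every $A\subseteq[b]$,
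$$D\cup\{x-1:x\in A,\ x>1\}=D\cup\bigl(\rho_{b,D}(A)\setminus\{b\}\bigr).\tag{4.1}$$

*Proof of Theorem 1.2.* Keep $L$, $m_i$, $X$ and $S\subseteq F$ as in the proof of Theorem 1.1. By Lemma 3.1, it suffices to find a bijection $w\mapsto v$ of $X_S$ with $\mathbf{vrs}(w)=\mathbf{rs}(v)$. For $u\in X$, put
$$\begin{aligned}C_e(u)&=\{c\in[m_e-1]:\ c\text{ occurs in }u_{e+1}\cdots u_n\},\\ D_e(u)&=\{c\in[m_e-1]:\ c+1\text{ occurs in }u_{e+1}\cdots u_n\}.\end{aligned}$$
Consider a segment with last position $e$, on which $w$ has the set of letters $A$. Write $b=m_e$ and $D=D_e(w)$. On this segment, give $v$ the set $A$ if $e\in L$, and the set $\rho_{b,D}(A)$ otherwise. This defines $v\in X_S$.

We claim that $C_e(v)=D_e(w)$ at the end $e$ of every segment. Both sets are empty for $e=n$. Suppose that both equal $D$ at $e$, and let $e'$ be the end of the preceding segment. If $e\in L$, then $D_{e'}(w)$ and $C_{e'}(v)$ both equal $D\cap[b-2]$. Otherwise they are the two sides of (4.1). The claim follows by induction.

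So each $D$ can be read off from $v$, and each rotation can be undone. The map is therefore injective, and hence a bijection of the finite set $X_S$.

Finally, let $i$ lie in the segment ending at $e$. The later letters of this segment are larger than the letter at $i$, so they contribute to neither statistic. By (2.2) and the claim,
$$\mathrm{vrs}_i(w)=\#\{c\in D:c<w_i\},\qquad \mathrm{rs}_i(v)=\#\{c\in D:c<v_i\}.$$
The words $w$ and $v$ are increasing on the segment and have equally many letters in each cell. So $w_i$ and $v_i$ lie in the same cell, and the two numbers agree. ∎

For $w$ and $S$ as in Example 3.3, this map gives $v=123112413$, and both vectors equal $(0,1,2,0,0,1,2,0,0)$. When $S=\varnothing$, it is the map $\varphi$ of [4].

## 5. Permutations and ordered partitions

### 5.1. Unrestricted permutations

We use the standard $P$-partition count [13, Section 3.15]. For $w\in[m]^n$ and $p=p(w)$, supplement $d_1,\dots,d_n$ from Section 2.2 by $d_0=m-w_{p_1}$. For fixed $p$, the pairs $(m,w)$ with $p(w)=p$ correspond to the sequences of nonnegative integers $(d_0,\dots,d_n)$ with $d_i\ge1$ for $i\in\mathrm{Des}(p)$. Under this correspondence,
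$$t^{m-1}q^{\mathrm{MIL}(w)}=\prod_{i=0}^n(tq^i)^{d_i}.\tag{5.1}$$
Moreover, $w$ contains $m$ exactly when $d_0=0$, and contains $1$ exactly when $d_n=0$.

The next proposition refines a theorem of Foata and Zeilberger [6]. In [4] it comes from composing two involutions, one of them due to Fu, Hua and Vajnovszki [7].

**Proposition 5.1.** *The triples $(\mathrm{Id},\mathrm{des},\mathrm{MAJ})$ and $(\mathrm{Id},\mathrm{des},\mathrm{BAST})$ are equidistributed on $\mathcal S_n$.*

*Proof.* Let $X$ and $Y$ consist of the words in $[m]^n$ that contain $1$ and $m$, respectively. For $S\subseteq[n-1]$, apply Lemma 3.2 to the sets on all the segments, with every $b_j=m$. This gives a bijection $X_S\to Y_S$ that adds $m-1-n+\mathrm{pro}(w)$ to $\mathrm{MIL}(w)$. By Lemma 3.1, for every $T\subseteq[n-1]$,
$$\sum_{w\in Y,\ \mathrm{Asc}(w)=T}q^{\mathrm{MIL}(w)}=\sum_{w\in X,\ \mathrm{Asc}(w)=T}q^{\mathrm{MIL}(w)+m-1-n+\mathrm{pro}(w)}.$$
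Multiply by $t^{m-1}$ and sum over $m\ge1$. By (2.4) and (5.1),
$$\sum_{\mathrm{Id}(p)=T}\frac{t^{\mathrm{des}(p)}q^{\mathrm{MAJ}(p)}}{\prod_{i=1}^n(1-tq^i)}=\sum_{\mathrm{Id}(p)=T}\frac{(tq)^{\mathrm{des}(p)}q^{\mathrm{MAJ}(p)-n+p_n}}{\prod_{i=0}^{n-1}(1-tq^{i+1})}.$$
The denominators agree, and (2.3) finishes the proof. ∎

### 5.2. Ordered set partitions

Ordered partitions of $[n]$ into $k$ blocks are encoded by the set $\mathcal{URG}(n,k)$ of words of length $n$ whose set of letters is $[k]$. Call $j\in[k-1]$ a *block descent* of such a word if every $j$ lies to the right of every $j+1$. Let $\mathrm{bMAJ}$ be the sum of the block descents, and $\mathrm{bndes}$ the number of other elements of $[k-1]$. Put
$$\mathrm{bmajMIL}=\mathrm{bMAJ}+\mathrm{MIL},\qquad \mathrm{bmajBAST}=\mathrm{bmajMIL}+\mathrm{pro}+\mathrm{bndes}-n.$$
Steingrímsson [14] proved that $\mathrm{bmajMIL}$ has distribution $[1]_q\cdots[k]_q\,S_q(n,k)$ on $\mathcal{URG}(n,k)$. So only the first assertion of Theorem 1.4 needs proof. We use the barred permutations of [4, 14].

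*Proof of Theorem 1.4.* In $p=p(w)$, place bar number $j$ between the positions of the letters $j+1$ and those of the letters $j$. This identifies $\mathcal{URG}(n,k)$ with the permutations having bars in $k-1$ of their $n-1$ gaps, including all descents. Bar $j$ is at an ascent exactly when $j$ is a block descent, so $\mathrm{bndes}(w)=\mathrm{des}(p)$.

Suppose that $c_j$ entries and $e_j$ unbarred gaps lie to the left of bar $j$. Then $\mathrm{MIL}(w)=\sum_jc_j$. Since $k-1-j$ bars lie to its left, $c_j+j=k+e_j$. With (2.3) and (2.4), this gives
$$\mathrm{bmajMIL}(w)-\mathrm{MAJ}(p)=\mathrm{bmajBAST}(w)-\mathrm{BAST}(p)=\sum_{j\text{ a block descent}}(k+e_j).$$
All unbarred gaps are ascents. So the last sum depends only on $k$ and on the binary word recording which ascents of $p$, from left to right, are barred. The possible binary words depend only on $n$, $k$ and $\mathrm{des}(p)$. Fix one of them and apply Proposition 5.1, using $\mathrm{Asc}(w)=\mathrm{Id}(p)$. ∎

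### 5.3. Ordered multiset partitions

For a weak composition $\beta\models_0n$, let $\mathcal{OP}_{\beta,k}$ be the set of sequences $\mu=B_1|\cdots|B_k$ of nonempty sets in which each positive integer $i$ appears $\beta_i$ times. Put
$$\begin{aligned}\mathrm{inv}(\mu)&=\sum_{i<j}\#\{x\in B_i:x>\min B_j\},\\ \mathrm{maj}(\mu)&=\sum_{j=1}^k(j-1)(|B_j|-1)+\sum_{j=1}^{k-1}j\,\chi(\min B_j>\max B_{j+1}).\end{aligned}$$
The second statistic is Wilson's major index, with the descents inside blocks and between blocks counted separately. As in [4], the link to the Delta Conjecture rests on two published results:

- $\mathrm{Val}_{n,k}(x;q,0)=\sum_{\beta\models_0n}\sum_{\mu\in\mathcal{OP}_{\beta,k+1}}q^{\mathrm{inv}(\mu)}x^\beta$, by [9, Proposition 4.1].
- $\mathrm{inv}$ and $\mathrm{maj}$ are equidistributed on every $\mathcal{OP}_{\beta,k}$, by [16].

Let $\iota(\mu)$ list the indices of the blocks containing $1$ in increasing order, then those containing $2$, and so on. The values of $\mathrm{bmajMIL}$ and $\mathrm{bmajBAST}$ on $\mu$ are by definition their values on $\iota(\mu)$.

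*Proof of Theorem 1.5.* The map $\iota$ is a bijection from $\mathcal{OP}_{\beta,k}$ to $\mathcal{URG}(n,k)_S$, where $S$ consists of the elements of $[n-1]$ that are not partial sums of $\beta$. By Theorem 1.4, $\mathrm{bmajMIL}$ and $\mathrm{bmajBAST}$ are therefore equidistributed on $\mathcal{OP}_{\beta,k}$.

An index $j$ is a block descent of $\iota(\mu)$ exactly when $\min B_j>\max B_{j+1}$. Also $\mathrm{MIL}(\iota(\mu))=\sum_j(j-1)|B_j|$. Hence $\mathrm{bmajMIL}=\mathrm{maj}+\binom k2$. Replace $k$ by $k+1$ and apply the two quoted results. ∎

### 5.4. The symmetry between BAST and STAT

For the last theorem we reflect the sets instead of rotating them.

*Proof of Theorem 1.6.* Assume $n\ge2$, since $n=1$ is trivial. Fix $p_1=a$, $p_n=b$ and $\mathrm{Id}(p)=T$, where $a\ne b$, and put $\kappa=n+1-a-b$. Applying (2.3) to $p$ and to its reverse complement gives (compare Burstein [2])
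$$\mathrm{BAST}=\mathrm{MAJ}+\mathrm{des}-n+b,\qquad \mathrm{STAT}=(n+1)\,\mathrm{des}-\mathrm{MAJ}+1-a.$$
Replacing $\mathrm{MAJ}$ by $n\,\mathrm{des}+\kappa-\mathrm{MAJ}$ interchanges these expressions. So it suffices to show that $P(t,q)=\sum t^{\mathrm{des}(p)}q^{\mathrm{MAJ}(p)}$, summed over our class, satisfies
$$P(t,q)=q^\kappa P(tq^n,q^{-1}).\tag{5.2}$$

Let $X^m$ be the set of words in $[m]^n$ with leftmost $m$ at position $a$ and rightmost $1$ at position $b$. We claim that $(\mathrm{Asc},\mathrm{MIL})$ and $(\mathrm{Asc},\,n(m-1)+\kappa-\mathrm{MIL})$ are equidistributed on $X^m$. For $m=1$ this is clear, since $X^1$ is empty unless $(a,b)=(1,n)$, and then $\kappa=0$. For $m\ge2$, the set $X^m$ is described by $w_a=m$, $w_b=1$ and
$$1+\chi(i>b)\le w_i\le m-\chi(i<a)\qquad(i\ne a,b).$$
The ascents outside $F=\{i\in[n-1]:i,i+1\notin\{a,b\}\}$ are forced. For $S\subseteq F$, the displayed bounds are constant on each segment other than $\{a\}$ and $\{b\}$. Reflecting the set on each such segment within its allowed interval is an involution of $X^m_S$. The values of $\mathrm{MIL}$ on a word and on its image add up to
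$$2(m-1)+\sum_{i\ne a,b}\bigl(m-1+\chi(i>b)-\chi(i<a)\bigr)=n(m-1)+\kappa .$$
Lemma 3.1 proves the claim.

By (5.1) with $d_0=d_n=0$,
$$\sum_{m\ge1}t^{m-1}\sum_{w\in X^m,\ \mathrm{Asc}(w)=T}q^{\mathrm{MIL}(w)}=\frac{P(t,q)}{\prod_{i=1}^{n-1}(1-tq^i)}.$$
By the claim, the left side is unchanged when we substitute $(tq^n,q^{-1})$ for $(t,q)$ and multiply by $q^\kappa$. The substitution only permutes the factors of the denominator, so (5.2) follows. ∎

## 6. Final remarks

The proofs of Theorems 1.1 and 1.2 also yield bijections that preserve the ascent set exactly, by the usual path-following argument (see [13, Section 2.6]). For fixed $L$, let $\phi_S:X_S\to X_S$ be the maps of Section 3 or of Section 4. Define $\Phi(w)$ by downward induction on $S=\mathrm{Asc}(w)\cap F$, as follows. Start with $v=\phi_S(w)$. While $\mathrm{Asc}(v)\cap F$ is strictly larger than $S$, replace $v$ by $\phi_S(\Phi^{-1}(v))$. The last $v$ is $\Phi(w)$.

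Each step is injective, and $w$ is not among the words $\Phi^{-1}(v)$, since these have more ascents. So the process stops and can be reversed, and $\Phi$ carries the statistics in the same way as the $\phi_S$ do. In Example 3.3 one further round is needed, and it gives $\Phi(123113424)=123312413$.

## References

1. E. Babson and E. Steingrímsson, Generalized permutation patterns and a classification of the Mahonian statistics, *Sém. Lothar. Combin.* 44 (2000), B44b.
2. A. Burstein, On joint distribution of adjacencies, descents and some Mahonian statistics, *Discrete Math. Theor. Comput. Sci. Proc.* AN (FPSAC 2010).
3. L. Carlitz, $q$-Bernoulli numbers and polynomials, *Duke Math. J.* 15 (1948), 987–1000.
4. J. N. Chen and S. Fu, From $q$-Stirling numbers to the Delta Conjecture: a viewpoint from vincular patterns, arXiv:1810.06052 (2018).
5. A. Claesson, Generalized pattern avoidance, *European J. Combin.* 22 (2001), 961–971.
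6. D. Foata and D. Zeilberger, Babson–Steingrímsson statistics are indeed Mahonian (and sometimes even Euler–Mahonian), *Adv. in Appl. Math.* 27 (2001), 390–404.
7. S. Fu, T. Hua and V. Vajnovszki, Mahonian STAT on rearrangement class of words, arXiv:1708.07928.
8. H. W. Gould, The $q$-Stirling numbers of first and second kinds, *Duke Math. J.* 28 (1961), 281–289.
9. J. Haglund, J. B. Remmel and A. T. Wilson, The Delta Conjecture, *Trans. Amer. Math. Soc.* 370 (2018), 4029–4057.
10. S.-H. Liu, Mahonian statistics on words with fixed weak right-to-left minima and on permutations with a fixed descent set, arXiv:2604.18979.
11. S. C. Milne, Restricted growth functions, rank row matchings of partition lattices, and $q$-Stirling numbers, *Adv. Math.* 43 (1982), 173–196.
12. B. Rhoades, Ordered set partition statistics and the Delta Conjecture, *J. Combin. Theory Ser. A* 154 (2018), 172–217.
13. R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
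14. E. Steingrímsson, Statistics on ordered partitions of sets, *J. Comb.* 11 (2020), 557–574.
15. M. Wachs and D. White, $p,q$-Stirling numbers and set partition statistics, *J. Combin. Theory Ser. A* 56 (1991), 27–46.
16. A. T. Wilson, An extension of MacMahon's equidistribution theorem to ordered multiset partitions, *Electron. J. Combin.* 23 (2016), Paper 1.5.
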